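# A pigeonhole proof that infinitely many integers have no zero digit in several large bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han Yu proved that for any $k$ multiplicatively independent bases, all sufficiently large in terms of $k$, infinitely many integers have no zero digit in any of the bases. We prove this by one short induction that uses only the pigeonhole principle. The proof needs no independence hypothesis and works for all bases greater than $(2k+1)^2$. A separate counting argument, also elementary, works for all bases at least $16k$, improving the known threshold of order $k\log k$. It also allows arbitrary missing digits and gives a power lower bound for the number of such integers.

## 1. Known results and what is new

The main theorem of Yu's paper, the one stated in its abstract, is the following.

**Theorem (Yu [10, Theorem 2.7]).** *For every $k\ge2$ there is an $M$ such that, for all multiplicatively independent integers $b_1,\dots,b_k\ge M$, there are infinitely many integers whose expansions in the bases $b_1,\dots,b_k$ all omit the digit zero.*

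I know of two earlier proofs. Both pass from integers to Cantor sets of real numbers. Both then use recurrence of a torus rotation to align the scales of these sets, and finish with a theorem on intersections of thick sets.

* **Yu [10]** iterates the theorem of Hunt, Kan and Yorke [4] that two very thick interleaved Cantor sets have a thick set in their intersection. At each step he controls thickness, convex hulls and stability under affine perturbations. No value of $M$ is given.
* **Yavicoli and Yu [9]** instead apply the intersection theorem of Falconer and Yavicoli [3], which rests on a variant of Schmidt's game from [2]. They remove the independence hypothesis and show that $M\ge 5$ is admissible when
$$\frac{M-2}{\log(M-2)}>\frac{4e\cdot432^2}{\log4}\,k\approx1.46\cdot10^6\,k .$$
This threshold has order $k\log k$. For $k=3$ they give $M=79\,904\,626$. Theirs is the shortest earlier proof and the best earlier bound that I know.

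The main purpose of this note is a direct proof of the following statement.

**Theorem 1.** *Let $k\ge1$ and $R=2k+1$, and let $b_1,\dots,b_k>R^2$ be integers. For every integer $T\ge1$, the interval $[R^T,2R^T)$ contains $R$ consecutive integers that have no zero digit in any of the bases $b_1,\dots,b_k$.*

Letting $T\to\infty$ gives Yu's theorem with $M=(2k+1)^2+1$, and without the independence hypothesis. The complete proof is in Section 2. It cites no result, and it uses no Cantor sets, thickness, games or Diophantine approximation.

Counting intervals, instead of choosing one at each step, gives more.

**Theorem 2.** *Let $k\ge1$ and $M\ge16k$ be integers. Let $b_1,\dots,b_k\ge M$ be integers, not necessarily distinct, and let $d_i\in\{0,\dots,b_i-1\}$. Let $S$ be the set of integers $n\ge0$ such that, for each $i$, the digit $d_i$ does not occur in the base-$b_i$ expansion of $n$. (The expansion of $0$ is empty.) Then*
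$$\#\bigl(S\cap[0,M^T)\bigr)\ge(M-8k)^T$$
*for infinitely many integers $T\ge1$. If every $d_i$ is $0$, this holds for all $T\ge1$.*

So the threshold in Yu's theorem can be taken linear in $k$. For three bases, Theorem 1 gives the threshold $50$ and Theorem 2 gives $48$.

**Credit for the methods.** Nested intervals that avoid obstacles one range of sizes at a time are a classical tool. They appear, for example, in the work of Pollington [8], de Mathan [6] and Katznelson [5] on lacunary sequences. The counting recurrence in Section 3 is of the kind used by Badziahin and Velani [1], and is related to the argument of Peres and Schlag [7]. What is new here is the direct application of these ideas to the digit problem, with the resulting proofs and bounds. No result of those papers is used.

**Conventions.** An *interval* is a finite set of consecutive integers, and its *length* is its number of elements. The powers of $b$ are $1,b,b^2,\dots$. Expansions have no leading zeros.

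## 2. Proof of Theorem 1

Let $b$ be one of the bases and $q$ a power of $b$. The base-$b$ expansion of a positive integer has a zero in the place of value $q$ exactly when the integer lies in one of the intervals
$$[\,mbq,\ mbq+q\,),\qquad m=1,2,3,\dots .$$
Call these intervals *blocks*. For fixed $b$ and $q$ they have length $q$, the first begins at $bq$, and consecutive ones are separated by $(b-1)q$ integers.

We construct intervals $I_T\supset I_{T-1}\supset\dots\supset I_1$ such that
$$I_t\text{ has length }R^t\text{ and meets no block of length}\ \ge R^{t-1}.\tag{$*$}$$

Take $I_T=[R^T,2R^T)$. It satisfies $(*)$, because a block of length $q\ge R^{T-1}$ begins at or after $bq>R^{T+1}>2R^T$.

Suppose $I_t$ satisfies $(*)$ and $t\ge2$. Each base $b$ has at most one power $q$ in $[R^{t-2},R^{t-1})$, since $b>R$. The blocks for this $b$ and $q$ are separated by $(b-1)q\ge R^t$ integers, so at most one of them meets $I_t$. Hence at most $k$ blocks with length in $[R^{t-2},R^{t-1})$ meet $I_t$.

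Delete these blocks from $I_t$. What remains is a union of at most $k+1$ intervals, of total length at least
$$R^t-kR^{t-1}=(k+1)R^{t-1}.$$
One of them therefore contains an interval $I_{t-1}$ of length $R^{t-1}$. It meets no block of length $\ge R^{t-2}$, which completes the induction.

The last interval $I_1$ consists of $R$ consecutive integers and meets no block at all. ∎

**Example.** Take the bases $26$ and $27$, so that $R=5$, and let $T=4$.

* From $I_4=[625,1250)$ we delete $[676,702)$ and $[729,756)$, and choose $I_3=[756,881)$.
* Neither base has a power in $[5,25)$, so we may choose $I_2=[756,781)$.
* Finally we delete $756=28\cdot27$ and $780=30\cdot26$, and choose $I_1=[757,762)$.

Indeed $757=(1,3,3)_{26}=(1,1,1)_{27}$.

**Why the earlier machinery is not needed.** The earlier proofs group the obstacles by base, which produces $k$ Cantor sets that must then be intersected. Here the obstacles are grouped by length, so at most $k$ of them matter at each step. No alignment of scales is needed, because a zero is never a leading digit and so long blocks begin far from the origin.

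## 3. Proof of Theorem 2

This section is independent of Section 2. For each $i$ and each power $q$ of $b_i$, the *blocks* are now the intervals
$$[\,aq,\ (a+1)q\,),\qquad a\ge1,\quad a\equiv d_i\pmod{b_i}.$$
An integer $n\ge0$ belongs to $S$ exactly when it lies in no block. For fixed $i$ and $q$, the blocks are disjoint and their starting points are $b_iq\ge Mq$ apart.

Say that $q$ and its blocks have *level* $t$ if $M^t\le q<M^{t+1}$. Since $b_i\ge M$, each $b_i$ has at most one power of each level.

Fix $T\ge1$. For $0\le t\le T$, cut $[0,M^T)$ into consecutive intervals of length $M^t$, called *$t$-cells*. Declare the single $T$-cell *good*. For $t<T$, call a $t$-cell *good* if it lies in a good $(t+1)$-cell and meets no block of level $t$. Let $N_t$ be the number of good $t$-cells, so that $N_T=1$.

Blocks of level at least $T$ begin at or after $M^T$. Every good $0$-cell is therefore a single element of $S\cap[0,M^T)$. Put $\lambda=M-8k$, and note that $\lambda\ge M/2$. It suffices to prove, for the values of $T$ claimed, that
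$$N_t\ge\lambda N_{t+1}\qquad(0\le t\le T-1).\tag{1}$$
We use downward induction on $t$.

### The inductive step

Let $0\le t\le T-2$. Fix a $(t+2)$-cell $J$ and an index $i$. Suppose $b_i$ has a power $q$ of level $t$, and write $q=xM^t$ with $1\le x<M$.

At most $M/x+1$ of the corresponding blocks begin in $J$, and at most one other meets $J$. Each block meets at most $x+2$ of the $t$-cells. So the number of $t$-cells in $J$ that meet these blocks is at most
$$\Bigl(\frac Mx+2\Bigr)(x+2)=M+4+2\Bigl(x+\frac Mx\Bigr)\le3M+6\le4M .$$
Here we used $x+M/x\le M+1$, which is equivalent to $(x-1)(M-x)\ge0$.

The good $(t+1)$-cells contain $MN_{t+1}$ of the $t$-cells, and each of these lies in one of the $N_{t+2}$ good $(t+2)$-cells. Summing the bound above over $i$ and over the good $(t+2)$-cells gives
$$N_t\ge MN_{t+1}-4kMN_{t+2}.$$
By the inductive hypothesis, $N_{t+1}\ge\lambda N_{t+2}\ge\frac M2N_{t+2}$. Hence
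$$N_t\ge MN_{t+1}-8kN_{t+1}=\lambda N_{t+1}.$$

It remains to start the induction by showing that $N_{T-1}\ge\lambda$.

### The first step when every $d_i$ is zero

A block of level $T-1$ begins at or after $b_iq\ge M^T$. So $N_{T-1}=M\ge\lambda$ for every $T\ge1$. This proves Theorem 2 for the digit zero.

### The first step for arbitrary digits

A forbidden digit may now be a leading digit, so we must choose $T$. Only here do we use an outside result, Dirichlet's theorem on simultaneous approximation: *for real $\alpha_1,\dots,\alpha_k$ and $\varepsilon>0$, there are infinitely many integers $T\ge1$ such that every $T\alpha_i$ is within $\varepsilon$ of an integer.*

Apply it with $\alpha_i=\log M/\log b_i$ and with $\varepsilon$ so small that $b_i^{\varepsilon}<1+1/M$ for all $i$. We obtain infinitely many $T$ for which each $b_i$ has a power $Q_i$ satisfying
$$|Q_i-M^T|<M^{T-1}.$$
Fix such a $T$ and an index $i$. Suppose $b_i$ has a power $q$ of level $T-1$.

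* If $q\ge Q_i$, its blocks begin after $M^T-M^{T-1}$. They can meet only the last $(T-1)$-cell.
* If $q<Q_i$, then $q\le Q_i/b_i<2M^{T-1}$. The starting points of its blocks are positive and $b_iq\ge M^T$ apart, so at most one of these blocks meets $[0,M^T)$. That block meets at most three $(T-1)$-cells.

Thus $N_{T-1}\ge M-3k\ge\lambda$. So (1) holds, and $N_0\ge\lambda^T$. ∎

## 4. Several missing digits

Yu remarks [10, Remark 2.8] that his theorem extends to any $m$ missing digits in each base. Yavicoli and Yu [9] prove explicit results of this kind when the missing digits satisfy spacing conditions. Theorem 2 gives an explicit result with no such conditions.

**Corollary 3.** *Let $k,m\ge1$, and let $b_1,\dots,b_k\ge16mk$ be integers. In each base, forbid any $m$ digits. Then infinitely many positive integers use no forbidden digit in any of the bases.*

*Proof.* List each base $m$ times, once for each of its forbidden digits. Apply Theorem 2 to these $mk$ pairs with $M=16mk$. The lower bound $(8mk)^T$ is unbounded. ∎

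In the generality of Theorem 2, the linear dependence on $k$ cannot be improved. For $k\ge2$, taking $b_1=\dots=b_k=k$ and $d_i=i-1$ leaves no positive integer in $S$. I do not claim that a linear threshold is optimal when only the digit zero is forbidden.
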